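\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{The Complete Set of Decay Laws for Post-Selected States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Post-selection alters the exponential decay law, as Davies showed for two final states in the limit of weak measurement. In this paper I determine every decay law that post-selection of an atom and its radiation can produce, at every measurement strength. In the weak limit any curve that starts at 1 and has a square-integrable derivative occurs, and its greatest success probability is the reciprocal of an explicit action. This result extends to all Markovian open systems of finite dimension. At finite strength a curve occurs if and only if a certain nonlinear differential equation has a positive solution, which also supplies the required final state. Every non-classical law disappears abruptly at a finite critical strength. The total negative excitation time is at most $0.098/\kappa$, where $\kappa$ is the dephasing rate due to the meter, and the best constant is found exactly.
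\end{abstract}

\maketitle

\section{BACKGROUND}

An ensemble of quantum systems may be selected by a final test as well as by its preparation. A meter coupled gently to each member at an intermediate time then registers, on average, the real part of a weak value \cite{aav}. The most general final test is described by an operator $E$ with $0\le E\le 1$. For an initial state $|\Psi\rangle$, the success probability and the weak value of an observable $A$ are, in the Heisenberg picture,
\begin{equation}\label{weak}
p=\langle\Psi|E|\Psi\rangle,\qquad
A_w(t)=\langle\Psi|EA(t)|\Psi\rangle/p .
\end{equation}

Davies \cite{davies} applied this idea to an atom that is excited at time $0$ and would ordinarily survive with probability $e^{-2\gamma t}$. He calculated the weak value $w(t)$ of the projector $P$ onto the excited state for two choices of emitted photon. If a resonant photon is found at time $T$, his result is
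\begin{equation}\label{davies}
w(t)=\frac{e^{-\gamma t}-e^{-\gamma T}}{1-e^{-\gamma T}} .
\end{equation}
Weak values in the bath of an atom that fails to decay were examined subsequently \cite{walker}. Conditional averages for open systems have a general formalism \cite{wiseman,pqs}, and have been measured in resonance fluorescence \cite{campagne} and in spontaneous decay \cite{tan}. Post-selection of a transmitted photon can make the excitation time $\int w\,dt$ negative \cite{thompson,angulo}, and post-selection on the photon's arrival time has recently been analyzed \cite{jiao}. Conditioned records have also been calculated for continuous and repeated measurements of finite strength \cite{franquet,yuanbek}.

These studies begin with a post-selection and calculate the signal. The general results known to me in the opposite direction constrain a single number. They give the greatest probability of one prescribed weak value \cite{pang}, the greatest shift of one pointer \cite{koike,zhu,pangwu}, or the rate at which a weak value changes as the time of post-selection advances \cite{grabarits}.

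Here I shall ask about the whole curve. Given a function $w(t)$ on $[0,T]$, is there a post-selection for which it is the decay law, and if so, which one? The answer depends on the strength of the measurement. In the weak limit almost any curve is possible, and I find the exact cost of each in probability (Sec.~\ref{sec:decay}). At finite strength most curves are forbidden. The main result of the paper is a necessary and sufficient condition for a curve to be allowed, together with a construction of the final state (Sec.~\ref{sec:finite}).

I begin with the weak limit, which can be solved for a much wider class of systems than the decaying atom.

\section{Time-dependent weak values}\label{sec:general}

Put $|\chi\rangle=E|\Psi\rangle/p$ in Eq.~\eqref{weak}. Since $E^2\le E$,
\begin{equation}\label{chi}
A_w(t)=\langle\chi|A(t)|\Psi\rangle,\quad
\langle\chi|\Psi\rangle=1,\quad
\|\chi\|^2\le 1/p .
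\end{equation}
Conversely, given any $\chi$ with $\langle\chi|\Psi\rangle=1$, the projector onto $\chi$ produces these weak values with $p=1/\|\chi\|^2$. Maximizing $p$ therefore means finding the shortest $\chi$ with the required inner products. For one observable at one time this is the optimization of Ref.~\cite{pang}. For a continuum of times it is a minimum-norm problem of the kind met in time series analysis \cite{parzen}.

Consider a system of finite dimension whose state obeys $\dot\rho_t=\mathcal L\rho_t$, where (with $\hbar=1$)
\begin{equation}
\mathcal L\rho=-i[H,\rho]+\sum_{k=1}^m\Big(L_k\rho L_k^\dagger-\tfrac12\{L_k^\dagger L_k,\rho\}\Big).
\end{equation}
The environment consists of $m$ fields $B_k$, initially in the vacuum, together with a purification of $\rho_0$ if that state is mixed. The post-selection at time $T$ may act on all of these and on the system. The weak values of all system operators $X$ are summarized by one matrix $\tau(t)$, through $X_w(t)=\mathrm{Tr}[\tau(t)X]$.

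I use two standard facts of quantum stochastic calculus \cite{hp}. Let $j_t(X)$ be the Heisenberg operator, and for matrix functions $Y_k(s)$ define
\begin{equation}
\Phi[Y]=\sum_{k=1}^m\int_0^T j_s(Y_k(s))\,dB_k^\dagger(s)\,\Psi .
\end{equation}
The first fact is the Langevin equation acting on the vacuum,
\begin{equation}\label{langevin}
j_t(X)\Psi=X\Psi+\int_0^t j_s(\mathcal L^\dagger X)\Psi\,ds+\Phi[Y],
\end{equation}
where $Y_k(s)=[X,L_k]$ for $s\le t$ and vanishes afterwards. The second is that $\Phi[Y]$ is orthogonal to every $X\Psi$, and
\begin{equation}\label{ito}
\langle\Phi[Z]|\Phi[Y]\rangle=\sum_{k=1}^m\int_0^T\mathrm{Tr}(\rho_s Z_k^\dagger Y_k)\,ds .
\end{equation}
Hence the vectors $Z_0\Psi+\Phi[Z]$, with $Z_0$ a system operator, form a closed subspace on which the squared norm is
\begin{equation}\label{action}
\mathcal A=\mathrm{Tr}(\rho_0Z_0^\dagger Z_0)+\sum_{k=1}^m\int_0^T\mathrm{Tr}(\rho_tZ_k^\dagger Z_k)\,dt .
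\end{equation}

Let $Z_0\Psi+\Phi[Z]$ be the projection of $\chi$ onto this subspace, so that $\mathcal A\le\|\chi\|^2$. The inner product of $\chi$ with Eq.~\eqref{langevin} shows that $\tau$ is absolutely continuous, with
\begin{equation}\label{control}
\dot\tau=\mathcal L\tau+\sum_{k=1}^m[L_k,\rho_tZ_k^\dagger],\qquad \tau(0)=\rho_0Z_0^\dagger .
\end{equation}
Conversely, suppose that $\tau$ has unit trace and solves Eq.~\eqref{control} with $\mathcal A<\infty$. The weak values generated by $\chi=Z_0\Psi+\Phi[Z]$ solve the same linear initial value problem, and so coincide with $\tau$. This proves the following.

\emph{A history $\tau(t)$ of unit trace can be post-selected if and only if it solves Eq.~\eqref{control} for some $Z$ with $\mathcal A<\infty$. Its greatest success probability is $1/\min\mathcal A$, the minimum being over all such $Z$.}

The action \eqref{action} resembles that of Onsager and Machlup \cite{om}, but it gives the probability exactly and not through an exponential. It also differs from the action of Ref.~\cite{cdj}, which weights individual measurement records.

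For a single observable put $D(t)=\sum_k\mathrm{Tr}(\rho_t[X,L_k]^\dagger[X,L_k])$. The first term of $\mathcal A$ is at least $|\mathrm{Tr}\,\tau(0)|^2=1$, so the Schwarz inequality applied to Eq.~\eqref{control} gives
\begin{equation}\label{speed}
\int_0^T\frac{|\dot X_w-(\mathcal L^\dagger X)_w|^2}{D(t)}\,dt\le\frac1p-1 .
\end{equation}
The numerator vanishes wherever $D$ does, and such times are omitted. Equality holds for $Z_0=1$ and $Z_k=c(t)[X,L_k]$, whatever the scalar function $c$.

\section{Decay Law}\label{sec:decay}

I now take the model of Ref.~\cite{davies}, a two-level atom coupled uniformly to a continuum, and label the photon by its time of emission $s$. The states that can be reached at time $T$ have the form
\begin{equation}
\phi(T)e^{-\gamma T}|e,0\rangle+\int_0^T\!\phi(s)\sqrt{2\gamma}\,e^{-\gamma s}|g,1_s\rangle\,ds ,
\end{equation}
and undisturbed evolution gives $\phi=1$. They make up the space $L^2(\mu)$, where
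\begin{equation}
\mu(ds)=2\gamma e^{-2\gamma s}ds+e^{-2\gamma T}\delta_T(ds)
\end{equation}
is the ordinary distribution of decay times on $[0,T]$. The point mass represents survival. Because an emitted photon never returns, the projector $P$ at time $t$ acts as multiplication by $P_t(s)$, which is 1 for $s\ge t$ and 0 otherwise.

Let $P$ be monitored continuously in the standard manner \cite{caves}. In each interval $dt$ the meter returns a reading $I$ and applies the operator
\begin{equation}
M(I)=(4\kappa\,dt/\pi)^{1/4}\exp[-2\kappa\,dt\,(I-P)^2].
\end{equation}
If $M_a$ denotes its value for $P=a\in\{0,1\}$, Gaussian integration gives
\begin{equation}
\begin{split}
\int M_aM_b\,dI&=e^{-\kappa\,dt\,|a-b|},\\
\int I\,M_aM_b\,dI&=\tfrac12(a+b)\,e^{-\kappa\,dt\,|a-b|}.
\end{split}
\end{equation}
Thus $\kappa$ is the rate at which the meter dephases the atom. Multiplying these factors over all intervals, we find that the final density operator $G$ acts on $L^2(\mu)$ as
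\begin{equation}\label{G}
(G\phi)(t)=\int e^{-\kappa|t-s|}\phi(s)\,\mu(ds).
\end{equation}
The success probability and the mean reading in the post-selected ensemble are
\begin{equation}\label{law}
p=\mathrm{Tr}(EG),\qquad w(t)=\mathrm{Re}\,\mathrm{Tr}(EP_tG)/p .
\end{equation}
No expansion in $\kappa$ has been made. I call $w$ the \emph{decay law} of $E$ at strength $\kappa$, provided $p>0$. At $\kappa=0$ it is the real part of the weak value \eqref{weak}.

For any bounded real function $f(s)$, the Schwarz inequality gives
\begin{equation}
|\mathrm{Tr}(EfG)|^2\le p\,\mathrm{Tr}(EfGf)\le p\int f^2d\mu .
\end{equation}
There is therefore a real $h\in L^2(\mu)$, with $\|h\|^2\le1/p$, such that the signed measure $\nu=h\mu$ satisfies
\begin{equation}\label{nu}
\int f\,d\nu=\mathrm{Re}\,\mathrm{Tr}(EfG)/p .
\end{equation}
In particular $w(t)=\nu([t,T])$. The measure $\nu$ is the post-selected quasi-distribution of decay times, and is fixed by the decay law:
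\begin{equation}
\nu(ds)=-\dot w(s)\,ds+w(T)\,\delta_T(ds).
\end{equation}
Write $H^1$ for the absolutely continuous functions on $[0,T]$ with square-integrable derivative, and $\mathcal W$ for the real $w\in H^1$ with $w(0)=1$. We have shown that at any strength every decay law belongs to $\mathcal W$ and has $p\le1/S$, where
\begin{equation}\label{S}
S=\|h\|^2=e^{2\gamma T}w(T)^2+\frac1{2\gamma}\int_0^Te^{2\gamma t}\dot w^2\,dt .
\end{equation}

At $\kappa=0$ the operator $G$ is the projector onto $\phi=1$. Given any $w\in\mathcal W$, take $E$ to be the projector onto the corresponding $h$. Equation~\eqref{law} then returns $w$, with $p=1/S$. Hence \emph{in the weak limit the decay laws are exactly the members of $\mathcal W$, and the greatest probability of each is $1/S$.} As a check, an integration by parts shows that $S-1$ is the left side of Eq.~\eqref{speed} for $X=P$ and $L_1=\sqrt{2\gamma}\,|g\rangle\langle e|$.

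For Davies's law \eqref{davies} one finds $h\propto e^{\gamma s}$, so the best final state is a square pulse of duration $T$, and
\begin{equation}
p=2(1-e^{-\gamma T})^2/\gamma T .
\end{equation}
His second choice, the naturally emitted wave packet, corresponds to constant $h$ on $[0,T)$ and gives
\begin{equation}
w(t)=e^{-2\gamma t}\,\frac{1-e^{-2\gamma(T-t)}}{1-e^{-2\gamma T}} .
\end{equation}
This agrees with the law found in Ref.~\cite{tan} for an atom post-selected in its ground state. (The prefactor is printed as $e^{-\gamma t}$ in the preprint of Ref.~\cite{davies}. It must be $e^{-2\gamma t}$, because this post-selection becomes certain as $T\to\infty$.)

\section{Decay Law at Finite Strength}\label{sec:finite}

Now let $\kappa>0$. Introduce on $H^1$ the inner product
\begin{equation}\label{Q}
\begin{split}
Q(u,v)={}&\frac1{2\kappa}\int_0^T(\dot{\bar u}\,\dot v+\kappa^2\bar uv)\,dt\\
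&+\tfrac12\big[\bar u(0)v(0)+\bar u(T)v(T)\big],
\end{split}
\end{equation}
and write $Q(u)=Q(u,u)$. Integration by parts gives $Q(e^{-\kappa|\cdot-s|},u)=u(s)$ for every $s\in[0,T]$. Consequently
\begin{equation}\label{repro}
|u(s)|^2\le Q(u),\qquad Q(G\phi,u)=\int\bar\phi\,u\,d\mu .
\end{equation}
The second relation shows that $G$ is injective and that its range is dense in $H^1$.

Any $E$ can be written as $\sum_n|\phi_n\rangle\langle\phi_n|$. With $v_n=G\phi_n$, Eqs.~\eqref{nu} and \eqref{repro} give, for real $f\in H^1$,
\begin{equation}\label{sum}
p\int f\,d\nu=\sum_n\mathrm{Re}\,Q(v_n,fv_n).
\end{equation}
The real and imaginary parts of $v_n$ contribute separately, so it is enough to consider real $v$. Put $f=e^{2g}$ and $u=e^gv$. Then $\dot v\,(fv)\dot{}=\dot u^2-\dot g^2u^2$, and we obtain an identity familiar from the theory of Schr\"odinger operators \cite{agmon}:
\begin{equation}\label{agmon}
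Q(v,e^{2g}v)=Q(u)-\frac1{2\kappa}\int_0^T\dot g^2u^2\,dt .
\end{equation}
For real $g\in H^1$ define
\begin{equation}\label{Lambda}
\Lambda(g)=\max_{Q(u)=1}\ \frac1{2\kappa}\int_0^T\dot g^2u^2\,dt ,
\end{equation}
and call $g$, or $f=e^{2g}$, \emph{admissible} if $\Lambda(g)\le1$. By Eqs.~\eqref{Q} and \eqref{repro}, either of the conditions $|\dot g|\le\kappa$ and $\int\dot g^2dt\le2\kappa$ is sufficient. For admissible $f$ every term in Eq.~\eqref{sum} is non-negative, and therefore
\begin{equation}\label{ineq}
\int f\,d\nu=f(0)+\int_0^T\dot f\,w\,dt\ \ge\ 0 .
\end{equation}

To construct decay laws, suppose that $w\in\mathcal W$ and that a continuous, strictly positive function $r$ satisfies
\begin{equation}\label{integral}
r(t)=\int e^{-\kappa|t-s|}\,\frac{\nu(ds)}{r(s)} .
\end{equation}
For positive $\nu$ this is a symmetric Schr\"odinger system \cite{leonard}, but here $\nu$ may have either sign. Equation~\eqref{integral} is equivalent to the boundary value problem
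\begin{equation}\label{bvp}
\begin{gathered}
\ddot r=\kappa^2r+2\kappa\dot w/r,\qquad \dot r(0)=\kappa r(0),\\
\dot r(T)+\kappa r(T)=2\kappa\,w(T)/r(T).
\end{gathered}
\end{equation}
Let $\phi=h/r$. Then $G\phi=r$, so $\langle\phi|P_tG|\phi\rangle=\nu([t,T])=w(t)$. The projector onto $\phi$ thus has the decay law $w$, with
\begin{equation}\label{state}
\phi=h/r,\qquad p=1/\|h/r\|^2 .
\end{equation}

It is proved in Appendix~\ref{app:A} that the inequalities \eqref{ineq} force Eq.~\eqref{integral} to have a positive solution. This closes the circle of implications and gives the main result.

\medskip
\noindent\emph{For any $\kappa,\gamma,T>0$ and any real function $w$ on $[0,T]$, the following statements are equivalent.}

(a) \emph{$w$ is the decay law of some post-selection at strength $\kappa$.}

(b) \emph{$w\in\mathcal W$, and $w$ obeys Eq.~\eqref{ineq} for every admissible $f$.}

(c) \emph{$w\in\mathcal W$, and Eq.~\eqref{bvp} has a strictly positive solution.}

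\noindent\emph{When they hold, $w$ is produced by the pure state \eqref{state}.}
\medskip

Condition (c) involves only one unknown number, $r(0)$. It shows that mixed post-selections and complex wave functions yield no additional laws. Note too that $\gamma$ appears in neither (b) nor (c). The decay rate affects the probability of a law, but not its existence.

Photon loss is equally irrelevant to existence, provided a fixed nonzero fraction of the radiation is collected. Loss cannot enlarge the set of laws, since it restricts the choice of $E$. In the sector where the excitation has not been lost, it merely rescales the continuous part of $\mu$, and the construction \eqref{state} still applies.

We can now follow a given law as the measurement is strengthened. Let $p_\kappa$ be the supremum of the success probability for a fixed $w\in\mathcal W$, with $p_\kappa=0$ if $w$ is forbidden. Call $w$ \emph{classical} if $h\ge0$, that is, if it is non-negative and non-increasing. The following statements are proved in Appendix~\ref{app:B}.

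(i) $p_\kappa$ is non-increasing in $\kappa$, and tends to $1/S$ as $\kappa\to0$.

(ii) A classical law is allowed at every strength, and $p_\kappa\to1/\mathrm{ess\,sup}\,h$ as $\kappa\to\infty$.

(iii) Any other law has a critical strength $0<\kappa_c<\infty$, and is allowed precisely when $\kappa\le\kappa_c$. At $\kappa_c$ the post-selection is unique up to a constant factor, and Eq.~\eqref{state} gives the optimal probability.

\noindent Thus the probability of a non-classical law does not fade continuously to zero. It is strictly positive at $\kappa_c$ and vanishes beyond.

Finally I ask how anomalous a decay law can be. Let $A\subset[0,T]$ be a measurable set of times, of total length $\ell>0$. Put $x(t)=|A\cap[0,t]|$ and $f=\lambda+x(t)$ with $\lambda>0$. If $f$ is admissible, Eq.~\eqref{ineq} reads
\begin{equation}\label{window}
\int_Aw\,dt\ge-\lambda .
\end{equation}
To decide admissibility, note that $2\kappa\Lambda(g)$ is the squared norm of the map $u\mapsto|\dot g|u$ from $H^1$ to $L^2(0,T)$. Composing this map with its adjoint shows that $\Lambda(g)$ is the norm of the integral kernel $|\dot g(t)|e^{-\kappa|t-t'|}|\dot g(t')|/2\kappa$. In the present case $\dot g=1/2f$ on $A$ and vanishes elsewhere. The change of variable $t\mapsto x$ carries Lebesgue measure on $A$ to that on $[0,\ell]$, and does not increase distances. Hence $\Lambda(g)$ is at most the norm on $L^2(0,\infty)$ of the kernel
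\begin{equation}\label{kernel}
N_\lambda(x,x')=\frac{e^{-\kappa|x-x'|}}{8\kappa(\lambda+x)(\lambda+x')} .
\end{equation}

Put $y=\kappa(\lambda+x)$. The function $U=\sqrt y\,K_0(y)$, with $K_n$ a modified Bessel function, obeys $-U''+U=U/4y^2$. It joins with continuous slope onto a multiple of $e^y$ at the point $y=x_*$ if
\begin{equation}\label{root}
2x_*\big[K_0(x_*)+K_1(x_*)\big]=K_0(x_*).
\end{equation}
A root exists, since the left side is the smaller as $x_*\to0$ and the larger at $x_*=1/2$. For $\lambda=x_*/\kappa$ it follows that
\begin{equation}
U(y)=\int_{x_*}^\infty e^{-|y-y'|}\,\frac{U(y')}{8y'^2}\,dy' ,
\end{equation}
so that $U/y$ is a positive, square-integrable eigenfunction of $N_\lambda$ with eigenvalue 1. By Schur's test $\|N_\lambda\|=1$. For any smaller $\lambda$ the kernel is pointwise larger, and this eigenfunction, used as a trial function, gives $\|N_\lambda\|>1$. The root is therefore unique. The power series of $K_0$ and $K_1$ place it between $0.097$ and $0.098$.

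Now choose $A=\{w<0\}$ in Eq.~\eqref{window}. The reflected function $f=\lambda+|A\cap[t,T]|$ treats the set $\{w>1\}$ in the same way. We conclude that every post-selection satisfies
\begin{equation}\label{bound}
\int_{w<0}|w|\,dt\le\frac{x_*}{\kappa},\qquad
\int_{w>1}(w-1)\,dt\le\frac{x_*}{\kappa}.
\end{equation}

The constant $x_*$ cannot be reduced. Take $\lambda<x_*/\kappa$, so that $\|N_\lambda\|>1$. For large $T$ the restriction of $N_\lambda$ to $[0,T]$ also has norm greater than 1, and $f=\lambda+t$ is inadmissible. By Eq.~\eqref{agmon} some real $v$ has $Q(v,fv)<0$, and by density we may take $v=G\phi$. Post-selection of this $\phi$ gives $\int_0^Tw\,dt<-\lambda$. The choice $f=\lambda+T-t$ does the same for the second bound. In particular, a negative mean lifetime is possible at every finite strength, but it is never less than $-x_*/\kappa$, however rare the post-selection.

As a check on Eq.~\eqref{window}, one may use the cruder condition $\int\dot g^2dt\le2\kappa$, which here is $\lambda(\lambda+\ell)\ge\ell/8\kappa$. The average $\bar w$ of $w$ over $A$ then obeys
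\begin{equation}
(\bar w-\tfrac12)^2\le\frac14+\frac1{8\kappa\ell}.
\end{equation}
The last term is the variance of the meter noise averaged over $A$. For small $\kappa\ell$ we recover the known result that post-selection shifts a Gaussian pointer coupled to a qubit by at most about its own width \cite{koike,zhu}.

\section{Discussion}

The laws found by Davies belong to a family that can be described completely. In the weak limit the family is restricted only by smoothness, and the price of each member is given by Eq.~\eqref{S}. As the measurement becomes stronger the family shrinks, in the manner fixed by Eq.~\eqref{ineq} or Eq.~\eqref{bvp}, until only the classical survival curves remain.

These results could be tested with a dispersively monitored superconducting qubit whose emission is projected onto a chosen temporal mode. Equation~\eqref{state} specifies the mode, together with the amplitude of the undecayed atom. Equation~\eqref{bound} shows that a negative lifetime as large in magnitude as the natural lifetime $1/2\gamma$ requires $\kappa<0.2\gamma$.

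Three questions are left open. I have assumed a flat continuum, so departures from exponential decay due to the structure of the bath are not covered. The classification at finite strength is for the decaying two-level atom, whereas Sec.~\ref{sec:general} applies to any finite-dimensional Markovian system. Lastly, $p_\kappa$ has been determined at $\kappa=0$, at $\kappa_c$, and as $\kappa\to\infty$. At intermediate strengths I have shown only that it lies between $1/\|h/r\|^2$ and $1/S$.

\appendix

\section{}\label{app:A}

Here I prove that (b) implies (c). All functions are real. The first step is to find a strictly positive $r_0\in H^1$ such that
\begin{equation}\label{sub}
Q(r_0,\eta)\le\int\frac{\eta}{r_0}\,d\nu\quad\text{for all }\eta\in H^1,\ \eta\ge0 .
\end{equation}
If $\nu=\mu$ we may take $r_0=G1$, by Eq.~\eqref{repro} and because $0<G1\le1$. Assume from now on that $\nu\ne\mu$.

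The functional $\sqrt\Lambda$ is a continuous seminorm on $H^1$. Taking $u$ constant in Eq.~\eqref{Lambda} shows that admissible functions obey $\int\dot g^2dt\le\kappa^2T+2\kappa$. Those with $g(0)=0$ therefore form a closed, bounded, convex set, which is weakly compact. Weak convergence in $H^1$ implies uniform convergence, so the ratio
\begin{equation}
\int e^{2g}d\nu\Big/\int e^{2g}d\mu
\end{equation}
attains its minimum $\alpha$ at some admissible $g$. Adding a constant to $g$ changes neither the ratio nor $\Lambda$. By (b), $\alpha\ge0$.

Put $\nu_1=\nu-\alpha\mu$. This measure is nonzero, since $\nu\ne\mu$ and both have total mass 1. The quantity $\int e^{2\tilde g}d\nu_1$ is non-negative for all admissible $\tilde g$ and vanishes at $\tilde g=g$. If $\Lambda(g)<1$, we could vary $g$ freely and deduce $\nu_1=0$. Hence $\Lambda(g)=1$.

The maximum in Eq.~\eqref{Lambda} is the largest eigenvalue of a compact self-adjoint operator on $H^1$. A maximizer satisfies
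\begin{equation}\label{eigen}
Q(u,\xi)=\frac1{2\kappa}\int_0^T\dot g^2u\,\xi\,dt\quad\text{for all }\xi\in H^1 .
\end{equation}
If $u$ is a maximizer then so is $|u|$, and the choice $\xi=e^{-\kappa|\cdot-s|}$ shows that $|u(s)|>0$ for every $s$. No maximizer can vanish anywhere, so the eigenvalue is simple. Fix $u>0$ with $Q(u)=1$. By first-order perturbation theory for a simple eigenvalue, the derivative of $\Lambda(g+\epsilon\eta)$ at $\epsilon=0$ is
\begin{equation}
F(\eta)=\frac1\kappa\int_0^T\dot g\,\dot\eta\,u^2\,dt .
\end{equation}
This functional is nonzero, because $F(g)=2$. Whenever $F(\eta)<0$, the function $g+\epsilon\eta$ is admissible for small $\epsilon>0$, and so $\int\eta e^{2g}d\nu_1\ge0$. Two nonzero linear functionals related in this way are negative multiples of each other:
\begin{equation}\label{mult}
\int\eta e^{2g}d\nu_1=-\tfrac12c\,F(\eta),\qquad c>0 .
\end{equation}

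On the other hand, for $v=e^{-g}u$, direct expansion gives
\begin{equation}
Q(v,\eta e^{2g}v)=Q(u,\eta u)-\frac1{2\kappa}\int_0^T\!\dot g^2\eta u^2dt-\tfrac12F(\eta).
\end{equation}
The first two terms on the right cancel by Eq.~\eqref{eigen}. Comparison with Eq.~\eqref{mult} shows that $\int f\,d\nu_1=c\,Q(v,fv)$ for every $f\in H^1$. Set $r_0=\sqrt c\,v$ and $f=\eta/r_0$. Then
\begin{equation}
Q(r_0,\eta)=\int\frac\eta{r_0}\,d\nu-\alpha\int\frac\eta{r_0}\,d\mu ,
\end{equation}
which implies Eq.~\eqref{sub}.

The second step turns this inequality into an equation, by the variational method of subsolutions \cite{struwe}. Minimize
\begin{equation}
J(r)=\tfrac12Q(r)-\int\ln r\,d\nu
\end{equation}
over the convex set of $r\in H^1$ with $r\ge r_0$. On this set $0<\min r_0\le r\le\sqrt{Q(r)}$. Hence $J$ is coercive and weakly lower semicontinuous, and has a minimizer $r$. Its derivative is $J'(r)\eta=Q(r,\eta)-\int(\eta/r)\,d\nu$.

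Given $\eta\in H^1$ and $\epsilon>0$, put $d=r-r_0\ge0$ and $\xi=\max(0,-d-\epsilon\eta)$. Since $r+\epsilon\eta+\xi\ge r_0$, minimality gives $\epsilon J'(r)\eta+J'(r)\xi\ge0$. Equation~\eqref{sub} says that $J'(r_0)\xi\le0$. Therefore
\begin{equation}\label{est}
-\epsilon J'(r)\eta\le Q(d,\xi)+\int\frac{\xi\,d}{r\,r_0}\,d\nu .
\end{equation}
On the set $\Omega_\epsilon=\{\xi>0\}$ both $d$ and $\xi$ are at most $\epsilon\max|\eta|$. All terms on the right that contain no derivatives are thus $O(\epsilon^2)$. The remaining term is
\begin{equation}
\frac1{2\kappa}\int_{\Omega_\epsilon}\dot d\,(-\dot d-\epsilon\dot\eta)\,dt\le\frac\epsilon{2\kappa}\int_{\Omega_\epsilon}|\dot d\,\dot\eta|\,dt .
\end{equation}
As $\epsilon\to0$ the sets $\Omega_\epsilon$ decrease to a subset of $\{d=0\}$, where $\dot d=0$ almost everywhere. This bound is therefore $o(\epsilon)$, and Eq.~\eqref{est} yields $J'(r)\eta\ge0$. Replacing $\eta$ by $-\eta$ gives $J'(r)\eta=0$. The choice $\eta=e^{-\kappa|\cdot-t|}$ is Eq.~\eqref{integral}.

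\section{}\label{app:B}

To prove statements (i)--(iii), write the density operator \eqref{G} as a mixture of the pure states $e^{iks}$:
\begin{equation}\label{cauchy}
G=\int|e^{iks}\rangle\langle e^{iks}|\,C_\kappa(k)\,dk,\quad C_\kappa=\frac{\kappa/\pi}{\kappa^2+k^2}.
\end{equation}

(i) The Cauchy densities satisfy $C_{\kappa+\delta}=C_\kappa*C_\delta$, and multiplication by $e^{iks}$ commutes with $P_t$. Hence the post-selection $\int e^{-iks}Ee^{iks}C_\delta(k)\,dk$ has the same $p$ and $w$ at strength $\kappa$ as $E$ has at strength $\kappa+\delta$. So $p_\kappa$ is non-increasing.

At $\kappa=0$, Eq.~\eqref{integral} has the solution $r=1$. Its linearization there, on the continuous functions, is $\eta\mapsto\eta+\int\eta\,d\nu$, with inverse $\eta\mapsto\eta-\frac12\int\eta\,d\nu$. By the implicit function theorem there are solutions for all small $\kappa$, and they tend uniformly to 1. Since $1/\|h/r\|^2\le p_\kappa\le1/S$, it follows that $p_\kappa\to1/S$.

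(ii) If $h\ge0$, condition (b) holds at every strength. If $h$ is also bounded, let $E$ be multiplication by $h/\mathrm{ess\,sup}\,h$. This gives the law $w$ with $p=1/\mathrm{ess\,sup}\,h$ for every $\kappa$.

For the upper bound, conjugating $G$ by $e^{iqs}$ shifts $C_\kappa$ by $q$ in Eq.~\eqref{cauchy}. The trace norm of $[e^{iqs},G]$ is therefore at most $\int|C_\kappa(k-q)-C_\kappa(k)|\,dk$, which tends to zero as $\kappa\to\infty$. For any real trigonometric polynomial $a(s)$, Eq.~\eqref{nu} then gives
\begin{equation}
\begin{split}
p\int a^2h\,d\mu&=\mathrm{Tr}(EaGa)+\mathrm{Re}\,\mathrm{Tr}(Ea[a,G])\\
&\le\int a^2d\mu+o(1),
\end{split}
\end{equation}
uniformly in $E$. Such polynomials, with arbitrary frequencies, are dense in the continuous functions on $[0,T]$. Hence $h\lim p_\kappa\le1$ almost everywhere with respect to $\mu$.

(iii) If $w$ is not classical, some smooth positive $f=e^{2g}$ has $\int f\,d\nu<0$. It is admissible once $\kappa\ge\max|\dot g|$. Together with (i), this shows that the supremum $\kappa_c$ of the allowed strengths is positive and finite.

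From Eq.~\eqref{Q}, if $g$ is admissible at strength $\kappa'$ and $\kappa<\kappa'$, then $(\kappa/\kappa')g$ is admissible at strength $\kappa$. Take $\kappa'=\kappa_c$ and let $\kappa$ increase to $\kappa_c$ in Eq.~\eqref{ineq}. This proves (b) at $\kappa_c$, so $w$ is allowed there.

Next let $\kappa_n$ decrease to $\kappa_c$. Choose $g_n$ admissible at $\kappa_n$, with $g_n(0)=0$ and $\int e^{2g_n}d\nu<0$. By the compactness shown in Appendix~\ref{app:A}, a subsequence of $(\kappa_c/\kappa_n)g_n$ converges uniformly to some $g$ admissible at $\kappa_c$. Necessarily $\int e^{2g}d\nu=0$.

For any $E$ that produces $w$ at $\kappa_c$, every term of Eq.~\eqref{sum} with $f=e^{2g}$ must then vanish. By Eq.~\eqref{agmon} this requires $\Lambda(g)=1$, and each $e^gv_n$ must be a multiple of the maximizer in Eq.~\eqref{Lambda}, which was shown above to be unique up to sign. Since $G$ is injective, all the $\phi_n$ lie along one vector that does not depend on $E$. That vector must be $h/r$. Thus $E$ is a multiple of the projector onto $h/r$, and the projector itself has the greatest probability.

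\end{document}
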